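\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\ffi{\varphi}
\def\qq{{\mathcal Q}}
\def\cc{{\mathcal C}}
\def\uu{{\mathcal U}}
\def\aa{{\mathcal A}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\scal}[1]{\left\langle#1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Means and dispersions of orthonormal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.S. Shapiro asked which four sequences can be the time and frequency means
and dispersions of an orthonormal basis for $L^2(\R)$. We solve the problem
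for orthonormal sequences, up to constants and with no restriction on the
data. The four sequences describe rectangles in the time-frequency plane, and
they occur if and only if bounded dilates of these rectangles contain pairwise
disjoint rectangles of a fixed area. This is strictly stronger than the
Carleson condition obtained by counting areas.

For bases we prove a further uncertainty principle: a series formed from the
means and dispersions must diverge almost everywhere. Together with a
completion theorem, this solves Shapiro's problem for bases, up to constants,
whenever the time and frequency dispersions are comparable.
\end{abstract}

\maketitle

\section{Introduction}

An orthonormal sequence obeys a stronger uncertainty principle than any one of
its elements. Each function takes up some room in the time-frequency plane, and
the functions must also keep out of each other's way. A heuristic going back to
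Gabor \cite{Ga}, and developed for eigenvalue problems by Fefferman \cite{Fe2},
says that orthogonal functions correspond to disjoint cells of unit area. We
show that, up to constants, this picture is correct in both directions, however
much the shapes of the cells vary.

Let $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$, $Xf=xf$ and $Df=f'/(2\pi i)$,
and let $\qq$ be the space of $f\in L^2(\R)$ with $Xf,Df\in L^2(\R)$. The
\emph{mean} and \emph{dispersion} of a unit vector $f\in\qq$ are
$$
\mu(f)=\scal{Xf,f},\qquad \Delta(f)=\norm{(X-\mu(f))f}.
$$
Heisenberg's inequality reads $\Delta(f)\Delta(\widehat f)\ge1/4\pi$. By a
\emph{rectangle} we mean a set
$$
R(a,b,c,d)=[a-c,a+c]\times[b-d,b+d],\qquad c,d>0,
$$
and rectangles are called \emph{disjoint} if their interiors are. We write $KR$
for the dilate of $R$ about its centre and $t\cdot R$ for its dilate about the
origin. The \emph{Heisenberg box} of $f$ is
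$R(f)=R\bigl(\mu(f),\mu(\widehat f),\Delta(f),\Delta(\widehat f)\bigr)$.

In \cite{Sh}, Shapiro asked which sequences $R_n=R(a_n,b_n,c_n,d_n)$ are the
Heisenberg boxes of an orthonormal basis; see \cite[Section 1]{JP}. He found
the first obstruction, which does not involve completeness.

\begin{theorem}[Shapiro's Mean-Dispersion Principle]\label{th:sh}
An orthonormal sequence whose Heisenberg boxes all lie in one bounded set is finite.
\end{theorem}

Jaming and Powell \cite{JP} made this quantitative. Further estimates are due to
Malinnikova \cite{Ma} and to Alvarez, Camper and Mitkovski \cite{ACM}. These
results bound the number of functions that fit in a common region.

Completeness imposes more. Powell \cite{Po} proved that no orthonormal basis has
$a_n,c_n,d_n$ bounded, and Malinnikova \cite{Ma} proved that none has
$a_n,b_n,c_nd_n$ bounded. On the other hand, Bourgain \cite{Bo} constructed a
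basis with $c_n,d_n$ bounded. Second moments cannot be replaced by higher ones in
his theorem, by results of Steger (see \cite{Bo}) and of Gr\"ochenig and
Malinnikova \cite{GM}. Among constructions with boxes of varying shape, the closest
to ours is that of Villemoes \cite{Vi}, who obtained uniformly localized wavelet
packet bases for dyadic segmentations that obey a local variation condition. We know
of no earlier necessary and sufficient condition for general boxes, even up to
constants.

\subsection*{Overview and main results}

\begin{definition}
The rectangles $R_n$ are \emph{realized up to constants} by unit vectors
$e_n\in\qq$ if there are $t>0$ and $K\ge1$ such that
$K^{-1}R(e_n)\subset t\cdot R_n\subset KR(e_n)$ for all $n$.
\end{definition}

Thus the dispersions are prescribed up to a bounded factor, and the means up to a
bounded multiple of the dispersions. The number $t$ fixes the unit of area.

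\begin{theorem}[Packing Principle]\label{th:pack}
There are absolute constants $K,\delta,\Lambda>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\{e_n\}\subset\qq$ is orthonormal, then there are pairwise disjoint
rectangles $T_n\subset KR(e_n)$ of area $\delta$.
\item[(ii)] If $R_n$ are rectangles and there are pairwise disjoint rectangles
$T_n\subset R_n$ of area $\Lambda$, then there is an orthonormal sequence
$\{e_n\}\subset\qq$ with $R_n\subset R(e_n)\subset KR_n$ for all $n$.
\end{enumerate}
Consequently, $\{R_n\}$ is realized up to constants by an orthonormal sequence if
and only if
\begin{equation}\tag{P}
\text{for some $L\ge1$ there are pairwise disjoint rectangles $T_n\subset LR_n$
of area $1/L$.}
\end{equation}
\end{theorem}

The last assertion follows from (i), and from (ii) applied to $t\cdot(LR_n)$ with
$t^2=\Lambda L$. Part (i) implies the Carleson condition
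$\#F\le C\,|\bigcup_{n\in F}R_n|$ for the boxes of an orthonormal sequence and
all finite sets $F$ (use the strong maximal theorem to remove the dilation). It
says more, however. Example \ref{ex} gives two families of disjoint rectangles of
area one whose union fails (P).

\begin{theorem}[Completeness]\label{th:basis}
\begin{enumerate}
\item[(i)] If $\{e_n\}\subset\qq$ is an orthonormal basis for $L^2(\R)$ with
Heisenberg boxes $R(a_n,b_n,c_n,d_n)$, then for almost every $(x,\xi)\in\R^2$
\begin{equation}\label{eq:div}
\sum_n\left(1+\frac{(x-a_n)^2}{c_n^2}+\frac{(\xi-b_n)^2}{d_n^2}\right)^{-1}=\infty.
\end{equation}
\item[(ii)] In Theorem \ref{th:pack}(ii), $\{e_n\}$ can be chosen to be a basis if
there are distinct indices $n_k$ and numbers $\lambda_k\ge1$ such that
\begin{equation}\label{eq:chain}
R_{n_j}\subset\lambda_kR_{n_k}\quad(j<k),\qquad\sum_k\lambda_k^{-2}=\infty.
\end{equation}
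\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $c_n/d_n$ is bounded above and away from zero. Then $\{R_n\}$ is
realized up to constants by an orthonormal basis if and only if
$$
\sup_{Q\text{ a square}}\frac{\#\{n:R_n\subset Q\}}{|Q|}<\infty
\qquad\text{and}\qquad
\sum_n\frac{c_n^2}{a_n^2+b_n^2+c_n^2}=\infty .
$$
\end{corollary}

We do not obtain sharp constants. For bases with unbounded $|\log(c_n/d_n)|$, our
necessary and our sufficient conditions differ, and we do not have a
characterization.

Section \ref{sec:nec} proves Theorem \ref{th:pack}(i). Section \ref{sec:suf}
constructs orthonormal wave packets on arbitrary disjoint rectangles and deduces
Theorem \ref{th:pack}(ii). Section \ref{sec:bas} is devoted to bases.
Unless stated otherwise, $C$ and the constants in $\lesssim$ are absolute.

\section{Packing of Heisenberg boxes}\label{sec:nec}

\subsection{Spectrograms with varying windows}

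Let $\ffi(x)=2^{1/4}e^{-\pi x^2}$, $\ffi_s(x)=s^{-1/2}\ffi(x/s)$ and
$$
V_sf(x,\xi)=\int f(y)\ffi_s(y-x)e^{-2\pi iy\xi}\,dy.
$$
We use the following facts about the Wigner distribution $Wf$, see \cite{Fo}.
Time-frequency shifts of $f$ translate $Wf$, and
$$
\scal{Wf,Wg}=|\scal{f,g}|^2,\qquad |V_sf|^2=Wf*W\ffi_s,\qquad
W\ffi_s=2e^{-2\pi(x^2/s^2+s^2\xi^2)}.
$$
In the next lemma each function has its own window. The proof is the classical
Kolmogorov--Seliverstov argument for maximal functions, with a different cone of
positive elements. It can be viewed as a dual $L^2$ case of the noncommutative
maximal inequalities of \cite{JX}.

\begin{lemma}\label{lem:count}
If $e_1,\dots,e_N$ are orthonormal and $s_1,\dots,s_N>0$, then
$\norm{\sum|V_{s_n}e_n|^2}_{L^2(\R^2)}\lesssim\sqrt N$. In particular, if
$\int_{\Omega_n}|V_{s_n}e_n|^2\ge\gamma>0$ for each $n$, then
$N\lesssim\gamma^{-2}|\bigcup\Omega_n|$.
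\end{lemma}

\begin{proof}
Let $\cc$ be the closed convex cone in $L^2(\R^2)$ generated by all $Wf$. It is
stable under convolution with finite positive measures, and any two of its elements
have nonnegative inner product. Hence $\norm F\le\norm G$ if $F$ and $G-F$ are
in $\cc$.

Let $P_s$ be convolution in $x$ with $p_s(x)=s/(\pi(s^2+x^2))$. Since
$p_s*p_t=p_{s+t}\le p_s+p_t$, for $F_n\in\cc$ we have
$$
\Bigl\|\sum P_{s_n}F_n\Bigr\|^2\le\sum_{n,m}\scal{(P_{s_n}+P_{s_m})F_n,F_m}
=2\Bigl\langle\sum P_{s_n}F_n,\sum F_m\Bigr\rangle .
$$
Thus $\norm{\sum P_{s_n}F_n}\le2\norm{\sum F_n}$. The same holds for convolution in
$\xi$. As $W\ffi_s\le Cp_s(x)p_{1/s}(\xi)$, we get
$\norm{\sum|V_{s_n}e_n|^2}\le4C\norm{\sum We_n}=4C\sqrt N$. The last claim follows
by integrating over $\bigcup\Omega_n$ and using Cauchy--Schwarz.
\end{proof}

\subsection{Crossing boxes}

For a unit vector $f\in\qq$ with box $R(a,b,c,d)$, put
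$$
m_f(x)=\int\bigl(|f(y)|^2+d^{-2}|(D-b)f(y)|^2\bigr)\frac{d}{1+d^2(x-y)^2}\,dy>0 .
$$
Call $x$ a \emph{regular time} for $f$ if $m_f(x)\le100|f(x)|^2$; recall that $f$ is
continuous. A \emph{regular frequency} for $f$ is a regular time for $\widehat f$.
Since $\int m_f=2\pi$, the integral of $|f|^2$ over the irregular times is less
than $1/8$.

A flat box and a narrow box may cross in a set of very small area. The next lemma
shows that even such a crossing can prevent orthogonality.

\begin{lemma}\label{lem:cross}
There is an absolute constant $0<\eta<1/4\pi$ with the following property. Let
$R(f)=R(a,b,c,d)$ and $R(g)=R(a',b',c',d')$. Let $x_0$ be a regular time for $f$ and
$\xi_0$ a regular frequency for $g$. If
$$
c'd\le\eta,\qquad|x_0-a'|\le\eta/d,\qquad|\xi_0-b|\le\eta/c',
$$
then $\scal{f,g}\ne0$.
\end{lemma}

\begin{proof}
Let $Y$ be the space with norm
$\norm v_Y^2=\int(|v|^2+|v'|^2)(1+y^2)^{-1}dy$. This norm is equivalent to
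$\norm{v/(y+i)}_{H^1}$. So $Y$ contains the constants, and Schwartz functions are
dense in it. For Schwartz functions $v=(X+i)v_1$ and $u=(X+i)u_1$ we have
$$
\scal{\widehat v,u}=\scal{(X-i)(i-D)\widehat{v_1},u_1}
=\scal{(X-i)\widehat{v_1},(-i-D)u_1}+\kappa\scal{\widehat{v_1},u_1},
$$
where $\kappa$ is the constant $[D,X]$. The right side is
$O(\norm v_Y\norm u_Y)$. Hence $\scal{\widehat v,u}$ extends to a bounded
sesquilinear form $B$ on $Y$, which is given by the same formula on $H^1$.
The functions $v=u=e^{-\pi\eps^2y^2}$ tend to $1$ in $Y$, and
$B(v,u)=(1+\eps^4)^{-1/2}$. So $B(1,1)=1$.

After a common time-frequency shift and dilation we may assume $a'=b=0$ and
$c'=d=h\le\sqrt\eta$. Put $v=f/f(x_0)$. Since $x_0$ is regular and $h|x_0|\le\eta$,
$$
\int\frac{|v|^2+h^{-2}|v'|^2}{1+h^2y^2}\,dy\lesssim\frac1h .
$$
Therefore $\int|v'|^2(1+y^2)^{-1}\lesssim h$. Let $r=\eta^{1/6}$. For $|y|\le r/h$,
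$$
|v(y)-1|^2\le|y-x_0|\int_{-1/h}^{1/h}|v'|^2\lesssim r.
$$
For $|y|>r/h$ we have $(1+y^2)^{-1}\le2h^2r^{-2}(1+h^2y^2)^{-1}$. Altogether,
$$
\norm{v-1}_Y^2\lesssim h+r+h/r^2\lesssim\eta^{1/6}.
$$
The same estimate holds for $u=\widehat g/\widehat g(\xi_0)$. For small $\eta$ it
follows that $B(v,u)\neq0$, and $B(v,u)$ is a multiple of $\scal{f,g}$.
\end{proof}

\subsection{The packing of an orthonormal sequence}

We use the order on tiles introduced by Fefferman \cite{Fe1}. Dyadic intervals are
half open.

\begin{proof}[Proof of Theorem \ref{th:pack}(i)]
Write $R(e_n)=R(a_n,b_n,c_n,d_n)$, and let $L>4$ be a large absolute constant. The
interval $[a_n-2c_n,a_n+2c_n]$ carries at least $3/4$ of $|e_n|^2$. So it meets a
dyadic interval $I_n$ with $Lc_n\le|I_n|<2Lc_n$ that carries at least $3/8$. Choose
$J_n$ in the same way for $\widehat{e_n}$. Then $I_n\times J_n\subset(2L+2)R(e_n)$.
Let $E_n\subset I_n$ and $G_n\subset J_n$ be the sets of regular times and
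frequencies of $e_n$ in these intervals. They carry at least $1/4$ of $|e_n|^2$ and
$|\widehat{e_n}|^2$ respectively.

\smallskip
\emph{Step 1: two sets of positive mass.} Let $s=|I_n|$. By Plancherel's theorem,
$$
\norm{V_se_n(x,\xi)-\ffi_s(a_n-x)\widehat{e_n}(\xi)}_{L^2(\R^2)}
\le c_n\norm{\ffi_s'}\le\sqrt\pi/L .
$$
The second function has norm at least $\ffi(2)/2$ on $I_n\times G_n$. Also
$|V_sf(x,\xi)|=|V_{1/s}\widehat f(\xi,-x)|$. So for large $L$ there is an absolute
$\gamma>0$ with
\begin{equation}\label{eq:mass}
\int_{I_n\times G_n}|V_{|I_n|}e_n|^2\ge\gamma,\qquad
\int_{E_n\times J_n}|V_{1/|J_n|}e_n|^2\ge\gamma .
\end{equation}

\emph{Step 2: separating the tiles.} Let $\delta\le\eta/4$ be a small power of $2$.
A \emph{tile} is a product of two dyadic intervals with area $2\delta$. Write
$I\times J\le I'\times J'$ if $I\subset I'$ and $J\supset J'$. The tiles containing a
given point form a chain indexed by $\Z$. For $z\in I_n\times J_n$, let $T_n^+(z)$ be
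the tile containing $z$ with time side $I_n$, and $T_n^-(z)$ the one with frequency
side $J_n$. Since $|I_n||J_n|>2\delta$, both lie in $I_n\times J_n$, and
$T_n^-(z)\le T_n^+(z')$ for all $z,z'\in I_n\times J_n$. Define
$$
\uu=\{T:\ T\ge T_n^+(z)\text{ for some $n$ and some }z\in I_n\times G_n\}.
$$
We claim that
\begin{equation}\label{eq:sep}
T_m^-(z)\notin\uu\qquad\text{for all $m$ and all }z\in E_m\times J_m.
\end{equation}
Otherwise there are tiles $I_n\times J\le I\times J_m$ and points
$\xi_0\in J\cap G_n$ and $x_0\in I\cap E_m$. From $I_n\subset I$ we get
$c_n\le|I|\le2\delta/d_m$ and $|x_0-a_n|\le2|I|\le4\delta/d_m$. Similarly
$|\xi_0-b_m|\le4\delta/c_n$. Heisenberg's inequality gives $n\neq m$, while Lemma
\ref{lem:cross} gives $\scal{e_m,e_n}\ne0$. This contradiction proves \eqref{eq:sep}.

\smallskip
\emph{Step 3: the cells.} A \emph{cell} is an intersection $T\cap T'$, where $T\le T'$,
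the tile $T'$ is twice as wide as $T$, $T\notin\uu$ and $T'\in\uu$. Cells have area
$\delta$. Distinct cells are disjoint, because the chain of tiles through a point
enters the increasing set $\uu$ at most once. If $T_n^-(z)\notin\uu$ and
$T_n^+(z)\in\uu$, then $z$ lies in a cell contained in $I_n\times J_n$.

Fix $n$. If $T_n^-(z)\notin\uu$ for every $z\in I_n\times G_n$, put
$\Omega_n=I_n\times G_n$. Otherwise every tile $T_n^+(z')$ belongs to $\uu$, and we put
$\Omega_n=E_n\times J_n$. In both cases, using \eqref{eq:sep} in the second,
$\Omega_n$ is covered by the finite set $\mathcal T_n$ of cells contained in
$I_n\times J_n$. By \eqref{eq:mass} and Lemma \ref{lem:count}, for every finite $F$,
$$
\#F\le C\Bigl|\bigcup_{n\in F}\Omega_n\Bigr|\le C\delta\,\#\bigcup_{n\in F}\mathcal T_n .
$$
Take $\delta\le1/C$. Hall's marriage theorem, which holds for infinite families of
finite sets \cite{Ha}, provides distinct cells $T_n\in\mathcal T_n$.
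\end{proof}

\subsection{Counting areas is not enough}

\begin{example}\label{ex}
There are two families, each consisting of disjoint rectangles of area one, whose
union does not satisfy (P).

For an integer $k\ge2$ put $w_i=2^{-ki}$, $1\le i\le k$, and choose
$\eps\le w_k/k^4$ with $1/\eps\in\Z$. The first family is obtained by cutting
$[0,1]^2$ into rectangles of width $\eps$ and height $1$. The second consists of rows
indexed by $|m|\le k^3$. Row $m$ is centred at height $m/k^2$, covers $-2\le x\le3$,
and consists of adjacent rectangles of width $w_i$ and height $\eps/w_i$, where
$i\equiv m\pmod k$.

Fix $L$, let $k$ be large, and suppose that the $L$-fold dilates of all these
rectangles contain disjoint rectangles of area $\eps/L$. Call the latter vertical or
horizontal cells according to the family. A vertical cell lies in
$[-1,2]\times[-L,L]$ and has height at least $L^{-2}$. So it passes completely through
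the dilates of some $k$ consecutive rows, and its time side is disjoint from the time
sides of all cells in these rows.

A cell in a row of type $i$ has width at least $w_i/L^2$. Hence, for a power of two
$M=M(L)$, every dyadic interval of length $Mw_i$ in $[-1,2]$ contains a dyadic interval
of length $w_i/M$ that lies in the time side of a cell of that row. If $2^k\ge M^2$,
then $k$ consecutive rows leave uncovered a part of $[-1,2]$ of measure at most
$3(1-M^{-2})^k$. There are at most $3k^3$ blocks of $k$ consecutive rows. The vertical
cells have total area $1/L$, so
$$
1/L\le18Lk^3(1-M^{-2})^k,
$$
which is false for large $k$. To conclude, dilate the $k$-th configuration by
$\eps^{-1/2}$ and place all the configurations far apart.
\end{example}

\section{Wave packets on disjoint rectangles}\label{sec:suf}

Translates, modulations and dilates of one Gaussian are not suitable here, since
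their inner products decay too slowly in the ratio of the widths. We choose the tails
of each function according to the surrounding rectangles. For a rectangle $T$ we
write $T=R(a_T,b_T,c_T,d_T)$.

\subsection{Enlarging the rectangles}

\begin{lemma}\label{lem:grow}
Let $\mathcal F$ be a family of rectangles of equal area such that the closed sets
$2T$, $T\in\mathcal F$, do not meet. To each $T\in\mathcal F$ one can attach
concentric rectangles $T=T_0\subset T_1\subset\cdots$, each obtained from the previous
one by doubling one side, so that for $S,T\in\mathcal F$ and $k\ge0$
\begin{equation}\label{eq:grow}
(1+2^{-k})S_k\cap(1+2^{-k})T_k\ne\emptyset\quad\Longrightarrow\quad
c_{S_k}\le2^{k+4}c_{T_k}.
\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ is clear. Assume \eqref{eq:grow} for $k$, and put $\theta=1+2^{-k}$,
$\theta'=1+2^{-k-1}$ and $M=2^{k+4}$. Note that $\theta'\le3/2$ and
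$\theta'+7/M\le\theta$. In this proof $c_T,d_T$ denote the half sides of $T_k$, and
$c_T',d_T'$ those of $T_{k+1}$.

Write $S\succ T$ if $c_S>Mc_T$, or equivalently $d_T>Md_S$. Say that $U$ \emph{covers}
$T$ if
$$
U\succ T,\qquad|a_T-a_U|+4c_T\le\theta c_U,\qquad|b_T-b_U|\le4d_T .
$$
Double the width of $T_k$ if $T$ is covered by some $U\in\mathcal F$, and double its
height otherwise.

Suppose that \eqref{eq:grow} fails at step $k+1$ for $S$ and $T$. Then $S\succ T$ and
$$
|a_S-a_T|\le\theta'c_S'+3c_T,\qquad|b_S-b_T|\le\theta'd_T'+3d_S .
$$
If $S$ is not covered, put $U=S$. Then $c_S'=c_S$, so
$|a_T-a_U|+4c_T\le\theta'c_S+7c_T\le\theta c_U$. If $S$ is covered, let $U$ cover it.
Then
$$
|a_T-a_U|+4c_T\le|a_S-a_U|+3c_S+7c_T\le|a_S-a_U|+4c_S\le\theta c_U.
$$
In both cases $U\succ T$ and
$$
|b_T-b_U|\le\theta'd_T'+7d_S\le\theta'd_T'+7d_T/M\le4d_T.
$$
So $U$ covers $T$. Hence $d_T'=d_T$, and the last display improves to
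$|b_T-b_U|\le\theta d_T$. Now $(a_T,b_U)\in\theta U_k\cap\theta T_k$, which contradicts
\eqref{eq:grow} at step $k$.
\end{proof}

\subsection{Functions with prescribed tails}

\begin{lemma}\label{lem:tail}
Let $q\ge1$ be an integer and let $A$ be large enough, depending on $q$. If $c_k,d_k$,
$k\ge0$, are nondecreasing positive sequences with $c_kd_k=2^kA$, then there is a
unit vector $g$ such that
$$
\norm g_{L^2(|x|>c_k)}+\norm{\widehat g}_{L^2(|\xi|>d_k)}\le C_qA^{-1}2^{-qk},
\qquad k\ge0 .
$$
\end{lemma}

\begin{proof}
Put $t_j=1-1/(j+2)$. Choose smooth functions $0\le\psi_k\le1$, equal to $1$ on
$[-t_{2k},t_{2k}]$ and supported in $[-t_{2k+1},t_{2k+1}]$, with
$\|\psi_k^{(j)}\|_\infty\le C_j(k+1)^{2j}$. Let $g_{-1}=\ffi_s$ with $s^2=c_0/d_0$, and
$$
g_k=\psi_k(X/c_k)\,\psi_k(D/d_k)\,g_{k-1},\qquad k\ge0 .
$$
Then $\norm{g_k}\le1$, and $\norm{g_0}\ge3/4$ for large $A$. The function
$\widehat{g_k}$ is the convolution of $c_k\widehat{\psi_k}(c_k\,\cdot)$ with a function
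of norm at most one supported in $|\xi|\le t_{2k+1}d_k$. By Young's inequality and
$q+2$ integrations by parts,
$$
\norm{\widehat{g_k}}_{L^2(|\xi|>t_{2k+2}d_k)}
\le\int_{|u|>(t_{2k+2}-t_{2k+1})2^kA}|\widehat{\psi_k}(u)|\,du
\le C_qA^{-1}2^{-qk}=:\eps_k .
$$
Also $\psi_{k+1}(X/c_{k+1})g_k=g_k$. Hence $\norm{g_{k+1}-g_k}\le\eps_k$, and $g_k$
converges to some $g$ with $\norm{g-g_k}\le2\eps_k$. The two tails of $g$ are at most
$2\eps_k$ and $3\eps_k$. For large $A$ we have $\norm g\ge1/2$, and we normalize.
\end{proof}

\subsection{Orthonormal wave packets}

The last step is symmetric orthonormalization in an algebra of matrices with
off-diagonal decay, in the spirit of Jaffard \cite{Ja}.

\begin{theorem}\label{th:packets}
For each integer $N\ge1$ there is $\Lambda_N$ with the following property. For every
family $\mathcal F$ of disjoint rectangles of area at least $\Lambda_N$, there is an
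orthonormal system $\{f_T\}_{T\in\mathcal F}$ such that
$$
\norm{(X-a_T)^jf_T}\le3c_T^j,\qquad\norm{(D-b_T)^jf_T}\le3d_T^j,\qquad0\le j\le N .
$$
\end{theorem}

\begin{proof}
Passing to concentric subrectangles, we may assume that Lemma \ref{lem:grow} applies
and that $c_Td_T=A$ for all $T$, with $A$ large. Apply Lemma \ref{lem:tail}, with
$q=2N+5$, to the half sides of $T_0,T_1,\dots$, and shift the resulting function to the
centre of $T$. Call it $g_T$. Let $\omega_T(x)=\max(1,|x-a_T|/c_T)$. Since
$T_k\subset2^kT$ and $q>N$, the tail bounds give $\norm{\omega_T^Ng_T}\le2$ for large
$A$. The same holds in frequency.

Let $\rho(T,S)$ be the least $\lambda\ge1$ with $S\subset\lambda T$. Then
$$
\rho(T,U)\le\rho(T,S)\rho(S,U),\qquad\omega_T\le\rho(T,S)\,\omega_S.
$$
So the following norm on matrices is submultiplicative:
$$
\norm B_*=\sup_T\sum_S|B_{TS}|\,\rho(T,S)^N.
$$

Let $G_{TS}=\scal{g_T,g_S}$ and $S\ne T$. If $S_k\cap T_k=\emptyset$, then the time
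sides or the frequency sides do not meet, and so $|G_{TS}|\le2C_qA^{-1}2^{-qk}$. If this
happens for all $k$, then $G_{TS}=0$. Otherwise let $k\ge1$ be the first index with
$S_k\cap T_k\ne\emptyset$. Applying \eqref{eq:grow} to $(S,T)$ and to $(T,S)$ gives
$$
S\subset S_k\subset(1+2^{k+5})T_k\subset2^{2k+6}T .
$$
For given $T$ and $k$ there are at most $(2^{2k+6})^2$ such $S$, by comparison of
areas. Hence, for large $A$,
$$
\norm{G-I}_*\le\sum_{k\ge1}2C_qA^{-1}2^{-q(k-1)}2^{(2k+6)(N+2)}\le\frac12 .
$$
Since $G$ is Hermitian, Schur's test gives the same bound for the operator norm. The
binomial series defines $B=G^{-1/2}$, with $\norm B_*\le\sqrt2$. The functions
$f_T=\sum_SB_{TS}g_S$ are orthonormal, and $\norm{\omega_T^Nf_T}\le2\sqrt2$. The
frequency estimate is identical.
\end{proof}

\subsection{Prescribing the dispersions}

The next proposition contains Theorem \ref{th:pack}(ii). Its last assertion is needed
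in Section \ref{sec:bas}.

\begin{proposition}\label{prop:real}
There are absolute constants $\Lambda,K$ such that, if the rectangles $R_n$ contain
disjoint rectangles $T_n$ of area $\Lambda$, then there is an orthonormal sequence with
$2R_n\subset R(e_n)\subset KR_n$. Its orthogonal complement has an orthonormal basis,
possibly empty, contained in $\qq$.
\end{proposition}

\begin{proof}
Take $\Lambda=48\cdot17\Lambda_9$.

\smallskip
\emph{Step 1: spare rectangles.} Replace each side of $T_n$ by a subinterval of a
quarter of its length that either misses $(-1,1)$ or lies in $[-5,5]$. Cut the result
into three equal rectangles, and rename the first one $T_n$. If infinitely many of the
second pieces lie in $\{|\xi|\le5\}$, call these $H_1,H_2,\dots$. Otherwise only
finitely many of our rectangles meet the strip $\{|\xi|<1\}$. We then place new
disjoint rectangles $H_j$ of the same area in this strip, beyond those and beyond
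$|x|=5$. Using the third pieces, obtain rectangles $H_j'\subset\{|x|\le5\}$ in the same
way. The $T_n,H_j,H_j'$ form a disjoint family $\mathcal F$ of rectangles of area
$17\Lambda_9$.

\smallskip
\emph{Step 2: vanishing at the origin.} Cut each $T\in\mathcal F$ into $17$ congruent
rectangles and apply Theorem \ref{th:packets} with $N=9$. In the span of the $17$
functions belonging to $T$, choose a unit vector $f_T$ such that $f_T$ and
$\widehat{f_T}$ both vanish to order $8$ at $0$. This imposes $16$ linear conditions.
The $f_T$ are orthonormal, and
$$
\norm{(X-a_T)^jf_T}\lesssim c_T^j,\qquad\norm{(D-b_T)^jf_T}\lesssim d_T^j,\qquad j\le9.
$$

Put $\tau_T=1+|a_T|+|b_T|+c_T+d_T$. We claim that $|\scal{g,f_T}|\le C_g\tau_T^{-4}$ for
every Schwartz function $g$. By symmetry assume $c_T\le d_T$, so that
$c_T\lesssim1\lesssim d_T$. The moment bounds give
$$
|\scal{g,f_T}|\le C_g(1+|a_T|)^{-8},\qquad|\scal{g,f_T}|\le C_g(1+|b_T|/d_T)^{-8}.
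$$
The eighth derivative of $e^{2\pi ia_T\xi}\widehat{f_T}(\xi)$ is $O(c_T^{17/2})$. So
$|\widehat{f_T}(\xi)|\lesssim d_T^{-8}|\xi|^8$, and $|\scal{g,f_T}|\le C_gd_T^{-8}$. The
claim follows because $\tau_T\lesssim\max(1+|a_T|,\,1+|b_T|/d_T,\,d_T)^2$.

Now $\norm{Xf_T}+\norm{Df_T}\lesssim\tau_T$, and $\#\{T:\tau_T\le r\}\lesssim r^2$ by
disjointness. Hence $\sum_T\scal{g,f_T}f_T\in\qq$. So $\qq$ contains a dense subspace of
the orthogonal complement of $\{f_T\}$, and by Gram--Schmidt it contains an
orthonormal basis of this complement.

\smallskip
\emph{Step 3: increasing the dispersions.} Put $h_j=f_{H_j}$ and $h_j'=f_{H_j'}$. The
norms $\norm{Dh_j}$ and $\norm{Xh_j'}$ are bounded. By Theorem \ref{th:sh}, $\norm{Xh_j}$
and $\norm{Dh_j'}$ tend to infinity. Since $T_n\subset R_n$, we have
$\norm{(X-a_n)f_{T_n}}\le C_0c_n$ and $\norm{(D-b_n)f_{T_n}}\le C_0d_n$ with $C_0$
absolute. Let $L=3C_0+5$ and
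$$
e_n=\sqrt{1-s^2-t^2}\,f_{T_n}+sh_j+th_j',\qquad
s=\frac{Lc_n}{\norm{Xh_j}},\quad t=\frac{Ld_n}{\norm{Dh_j'}} .
$$
For fixed $n$ and $j\to\infty$ we have $e_n\to f_{T_n}$ in $L^2$,
$\norm{(X-a_n)sh_j}\to Lc_n$ and $\norm{(X-a_n)th_j'}\to0$. Moreover,
$$
\mu(e_n)-a_n=\scal{(X-a_n)e_n,e_n-f_{T_n}}+\scal{e_n,(X-a_n)f_{T_n}}.
$$
So for large $j$,
$$
|\mu(e_n)-a_n|\le(C_0+1)c_n,\qquad
\bigl|\norm{(X-a_n)e_n}-Lc_n\bigr|\le(C_0+1)c_n,
$$
and likewise in frequency. This gives $2R_n\subset R(e_n)\subset KR_n$. Choosing distinct
indices $j=j(n)$ makes $\{e_n\}$ orthonormal. A basis of its complement is obtained by
completing each $e_n$ to an orthonormal basis of the span of $f_{T_n},h_{j(n)},h_{j(n)}'$,
and adding the unused $f_T$ and the basis from Step 2.
\end{proof}

\section{Orthonormal bases}\label{sec:bas}

Topological obstructions to localized bases are familiar from the theory of Wannier
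functions, see for example \cite{LT}. Our obstruction is the index of a Toeplitz
operator.

\subsection{A compactness lemma}

Let $\{e_n\}\subset\qq$ be orthonormal, with boxes $R(a_n,b_n,c_n,d_n)$. Put
$$
u_n(x)=\Bigl(1+\frac{(x-a_n)^2}{c_n^2}\Bigr)^{-1},\qquad
v_n(\xi)=\Bigl(1+\frac{(\xi-b_n)^2}{d_n^2}\Bigr)^{-1},
$$
and $w_n(x,\xi)=\min(u_n(x),v_n(\xi))$. Up to a factor $2$, $w_n$ is the general term of
\eqref{eq:div}. By Cauchy--Schwarz and the inequality
$v_n(\xi)\le2v_n(0)(1+\xi^2/d_n^2)$,
\begin{equation}\label{eq:cs}
|\scal{h,e_n}|^2\le2\int|h|^2u_n,\qquad
|\scal{h,e_n}|^2\le4v_n(0)\bigl(\norm h^2+d_n^{-2}\norm{Dh}^2\bigr).
\end{equation}
Recall also that $\arctan D$ is convolution with a constant multiple of
$\mathrm{p.v.}\,e^{-2\pi|x|}/x$.

\begin{lemma}\label{lem:comp}
Suppose that $\sum_nw_n(x,0)$ converges uniformly on a measurable set $E$, and that
$0\in E$ is a density point of $E$. Let $\aa$ be a set of indices such that
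$u_n(0)\le v_n(0)$ for $n\in\aa$, and let $P$ be the orthogonal projection onto the
closed span of $\{e_n\}_{n\in\aa}$. Then the following operators are compact:
$$
[P,\sgn X],\qquad[P,\arctan X],\qquad P\,[\sgn X,\arctan D].
$$
\end{lemma}

\begin{proof}
For $m=\sgn$ or $m=\arctan$ we have $|m(x)-m(a)|\lesssim\min(1,|x-a|/|a|)$. Hence
$\norm{(m(X)-m(a_n))e_n}^2\lesssim u_n(0)$, which is summable over $\aa$. So
$(1-P)m(X)P$ is Hilbert--Schmidt, and the first two operators are compact.

The kernel of $\Gamma=[\sgn X,\arctan D]$ is a constant multiple of
$$
\mathbf 1_{\{xy<0\}}\,\frac{e^{-2\pi(|x|+|y|)}}{|x|+|y|}.
$$
Let $\norm f\le1$, $g=\Gamma f$ and $F(x)=\int|f(y)|(|x|+|y|)^{-1}dy$. Then
$|g(x)|+|xg'(x)|\lesssim F(x)$ for $x\ne0$, and $\norm F\lesssim1$ by Hilbert's
inequality. Also $F(x)$ and $F(y)$ are comparable when $|x|$ and $|y|$ are.

Fix $N$ so large that $\eps=\sup_{x\in E}\sum_{n>N}w_n(x,0)\le1/2$. For $n\in\aa$, $n>N$,
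we have $u_n(0)\le1/2$ and so $c_n\le|a_n|$. Put
$$
\ell_n=\tfrac14c_nv_n(0)^{-1/2},\qquad I_n=[a_n-\ell_n,a_n+\ell_n].
$$
Then $c_n/4\le\ell_n\le|a_n|/2$, and
\begin{equation}\label{eq:w}
v_n(0)\le2w_n(x,0)\quad(x\in I_n),\qquad u_n(x)\le16w_n(x,0)\quad(x\notin I_n).
\end{equation}
Let $\aa_1$ consist of those $n$ with $|E\cap I_n|\ge\ell_n$, and $\aa_2$ of the other
$n\in\aa$, $n>N$.

Let $n\in\aa_1$. Take $0\le\psi\le1$ supported in $I_n$, equal to $1$ on its middle half,
with $|\psi'|\le2/\ell_n$. Since $\ell_nd_n\gtrsim1$, the second inequality in
\eqref{eq:cs} gives $|\scal{\psi g,e_n}|^2\lesssim v_n(0)\ell_nF(a_n)^2$. The first one,
used separately for $|x-a_n|\le|a_n|/2$ and $|x-a_n|>|a_n|/2$, gives
$$
|\scal{(1-\psi)g,e_n}|^2\lesssim F(a_n)^2c_n^2/\ell_n+u_n(0)
=16v_n(0)\ell_nF(a_n)^2+w_n(0,0).
$$
By \eqref{eq:w}, $v_n(0)\ell_nF(a_n)^2\lesssim\int_EF(x)^2w_n(x,0)\,dx$. Therefore
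$$
\sum_{n\in\aa_1}|\scal{g,e_n}|^2\lesssim\eps.
$$

Next, let $O=E^c\cup\bigcup_{n\in\aa_2}I_n$. We apply Bessel's inequality to
$\mathbf 1_Og$, and \eqref{eq:cs} and \eqref{eq:w} to $\mathbf 1_{O^c}g$. This gives
$$
\sum_{n\in\aa_2}|\scal{g,e_n}|^2\lesssim\norm{\mathbf 1_Og}^2+\eps .
$$
An interval $I_n$ that meets $[-r,r]$ lies in $[-3r,3r]$. By the Hardy--Littlewood
maximal theorem, $|O\cap[-r,r]|\lesssim|E^c\cap[-3r,3r]|=o(r)$. Since $F$ is comparable
to a constant on each dyadic annulus, it follows that
$\norm{\mathbf 1_{O\cap[-r,r]}\Gamma}\to0$ as $r\to0$. As $\mathbf 1_{\{|x|>r\}}\Gamma$
is Hilbert--Schmidt, $\mathbf 1_O\Gamma$ is compact.

Thus, if $\norm{f_j}\le1$ and $f_j\to0$ weakly, then
$\limsup\norm{P\Gamma f_j}^2\lesssim\eps$. Letting $N\to\infty$ shows that $P\Gamma$ is
compact.
\end{proof}

\subsection{Divergence of the series}

\begin{proof}[Proof of Theorem \ref{th:basis}(i)]
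Suppose that $\sum w_n$ converges on a set of positive measure. By Egorov's theorem it
converges uniformly on a compact set of positive measure. Almost every point of this
set is a density point of both the horizontal and the vertical section through it.
After a time-frequency shift, the origin is such a point.

Let $P$ be the projection associated with $\aa=\{n:u_n(0)\le v_n(0)\}$. Since $\{e_n\}$
is a basis, $1-P$ is the projection associated with the remaining indices. Apply Lemma
\ref{lem:comp} to $P$ and, after a Fourier transform, to $1-P$. Write $\equiv$ for
equality modulo compact operators, and let $Q=(1+\sgn D)/2$. We find that $P$ commutes
with $\sgn X$, $\arctan X$ and $Q$ modulo compact operators, and that
\begin{equation}\label{eq:two}
P\,[\sgn X,\arctan D]\equiv0,\qquad(1-P)[\arctan X,Q]\equiv0 .
\end{equation}

The function $(x-i)/(x+i)$ equals both $e^{i\alpha(x)}$ and $e^{i\beta(x)}$, where
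$$
\alpha(x)=2\arctan x-\pi\sgn x,\qquad\beta(x)=2\arctan x-\pi .
$$
Since $\alpha\in L^2$, the operator $\alpha(X)\alpha(D)$ is Hilbert--Schmidt. So is
$[\arctan X,\arctan D]$, as its kernel shows. From
$Q=\frac12+\frac1\pi\arctan D-\frac1{2\pi}\alpha(D)$ we obtain
$[\alpha(X),Q]\equiv-[\sgn X,\arctan D]$. Therefore, by \eqref{eq:two}, the bounded
self-adjoint operator
$$
H=P\alpha(X)P+(1-P)\beta(X)(1-P)
$$
satisfies $[H,Q]\equiv0$. It also satisfies $e^{iH}\equiv(X-i)(X+i)^{-1}$.

The range of $Q$ is the Hardy space of the upper half plane. On it, $Qe^{itH}Q$,
$0\le t\le1$, is a norm continuous path of Fredholm operators. It starts at the identity
and ends at a compact perturbation of multiplication by $(x-i)/(x+i)$. The latter is an
isometry whose range has codimension one. This contradicts the homotopy invariance of
the index.
\end{proof}

The theorems of Powell and Malinnikova quoted in the introduction are special cases.
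If $a_n,c_n,d_n$ are bounded, Theorem \ref{th:pack}(i) shows that each unit interval
contains $O(1)$ of the $b_n$, so \eqref{eq:div} fails everywhere. If $a_n,b_n,c_nd_n$ are
bounded, it shows that $O(2^j)$ indices have $\max(c_n,d_n)\in[2^j,2^{j+1})$. For fixed
large $x$ and $\xi$ each of them contributes $O(4^{-j})$, so \eqref{eq:div} fails again.

\subsection{Completing an orthonormal sequence}

The idea of spreading a missing vector over many elements of an orthonormal sequence is
due to Bourgain \cite{Bo}. Divergence conditions play a similar role in the work of
M\"uller and Tomilov on diagonals of operators \cite{MT}.

\begin{proof}[Proof of Theorem \ref{th:basis}(ii)]
We may assume that $0\in R_{n_1}$. Let $\{e_n\}$ be given by Proposition
\ref{prop:real}, and let $\{g_i\}\subset\qq$ be an orthonormal basis of its complement.
Split $\{n_k\}$ into disjoint subsequences, one for each $g_i$, along each of which
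$\sum\lambda_k^{-2}=\infty$. We absorb each $g_i$ into its own subsequence.

Fix $g=g_i$ and relabel its subsequence as $e_k$, $R_k$, $\lambda_k$, $k\ge1$. The
rectangle $\lambda_kR_k$ contains the original $R_{n_1}$, hence the origin, and it
contains $R_j$ for $j\le k$. So
\begin{equation}\label{eq:size}
|a_k|+\norm{Xg}+\max_{j\le k}\norm{Xe_j}\le C_g\lambda_kc_k,
\end{equation}
with $C_g$ independent of $k$, and likewise in frequency.

For small $\eps>0$ put $\sigma_k=\eps/\lambda_k$, $\gamma_k=(1-\sigma_k^2)^{1/2}$ and
$r_0=g$. Define
$$
e_k'=\gamma_ke_k+\overline{\zeta_k}\sigma_kr_{k-1},\qquad
r_k=\gamma_kr_{k-1}-\zeta_k\sigma_ke_k .
$$
Here $|\zeta_k|=1$ is chosen so that $\scal{Xr_{k-1},\zeta_kXe_k}$ and
$\scal{Dr_{k-1},\zeta_kDe_k}$ both have nonnegative real part. This is possible because
two closed half circles always meet. Then
$\norm{Xr_k}\le\max(\norm{Xr_{k-1}},\norm{Xe_k})$. By \eqref{eq:size},
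$$
\norm{e_k'-e_k}\le2\eps,\qquad\norm{(X-a_k)(e_k'-e_k)}\le C_g'\eps c_k,
$$
and likewise in frequency. If $\eps$ is small enough, depending on $g$, it follows that
$R_k\subset R(e_k')\subset(K+1)R_k$ for all $k$.

The vectors $e_1',\dots,e_k',r_k$ are an orthonormal basis of the span of
$g,e_1,\dots,e_k$. Since $\sum\sigma_k^2=\infty$, the products $\prod_{j<l\le k}\gamma_l$
tend to zero as $k\to\infty$. So $\scal{r_k,g}\to0$ and $\scal{r_k,e_j}\to0$ for each
$j$. Hence $\{e_k'\}$ is an orthonormal basis of the closed span of $g$ and the $e_k$.
Doing this for every $g_i$, and keeping the other $e_n$, gives an orthonormal basis for
$L^2(\R)$.
\end{proof}

\subsection{Comparable dispersions}

\begin{proof}[Proof of Corollary \ref{cor}]
Constants may now depend on the sequence. Condition (P) implies the bound for squares by
comparison of areas, and this bound implies $\inf c_n>0$. Conversely, assume the bound
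for squares. Choose dyadic squares $Q_n\subset R_n$ with $R_n\subset CQ_n$. Applying the
bound to $CQ$, for the maximal squares $Q$ among $\{Q_n\}_{n\in F}$, gives
$\#F\le C'|\bigcup_{n\in F}Q_n|$ for all finite $F$. By Hall's theorem the $Q_n$ contain
distinct dyadic squares of one sufficiently small size. So (P) holds.

Since $c_n$ and $d_n$ are comparable and bounded below, at each fixed $(x,\xi)$ the terms
of \eqref{eq:div} are comparable to $c_n^2/(a_n^2+b_n^2+c_n^2)$. Passing from $R(e_n)$ to
$t\cdot R_n$ changes these terms by bounded factors. Necessity therefore follows from
Theorems \ref{th:pack} and \ref{th:basis}(i).

For sufficiency, each bounded set contains only finitely many $R_n$. So we may order the
rectangles so that $\tau_n=|a_n|+|b_n|+c_n+d_n$ is nondecreasing. Then \eqref{eq:chain}
holds with $n_k=k$ and $\lambda_k=2\tau_k/\min(c_k,d_k)$. It also holds for the
rectangles $t\cdot(LR_n)$, to which Theorem \ref{th:basis}(ii) applies when
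$t^2=\Lambda L$.
\end{proof}

\end{document}
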